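\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cJ{\mathcal{J}}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\bF{\mathbb{F}}
\def\be{\mathbf{e}}
\def\1{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\title{\bf Mean field perturbation of Gibbs states:\\
the sharp decay condition on a spin chain\\
and nonexistence in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiai, Mosonyi, Ohno and Petz found a variational formula for the free energy density
of a mean field perturbation of the Gibbs state of a finite range spin chain. We extend
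it to infinite range and find the exact limit of the extension. The formula holds for
all finite-body interactions decaying like $e^{-w(r)}$ if and only if
$\sum_kw(t_k)/t_k=\infty$, where $t_{k+1}=2^{t_k}$. We also show that no extension to
all temperatures is possible in dimension two or more. There we construct a
translation-invariant interaction of finite range with a unique KMS state, for which
the limits defining the perturbed free energy density and the mean relative entropy
do not exist. In the same state the averages of a one-site observable satisfy no large
deviation principle.
\end{abstract}

\section{Introduction}

A translation-invariant interaction $\Phi$ on the spin chain
$\cA=\bigotimes_\bZ M_d(\bC)$ produces two states of the interval $[1,n]$. One is the
local Gibbs state $\ffi_n^G$, whose density matrix is proportional to $e^{-H_{[1,n]}}$.
The other is the restriction $\ffi_n$ of a Gibbs state $\ffi$ of the infinite chain.
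For classical spins the two densities differ by a boundary factor. For quantum spins
no such relation is automatic, and asymptotic questions about the density matrix
$D(\ffi_n)$ are much harder than those about $D(\ffi_n^G)$.

One such question concerns mean field perturbations. Let $A$ be a local observable, let
$ns_n(A)$ be the sum of its translates within $[1,n]$, and let $f$ be a real continuous
function. The {\it functional free energy density} is
\begin{equation}\label{F-1.1}
p_\ffi(A,f):=\lim_{n\to\infty}\frac1n\log\Tr\exp\bigl(\log D(\ffi_n)-nf(s_n(A))\bigr).
\end{equation}
Petz, Raggio and Verbeure \cite{PRV} evaluated it for product states. For $\Phi$ of
finite range, Hiai, Mosonyi, Ohno and Petz \cite[Theorem 3.4]{HMOP} proved that the
limit exists and that
\begin{equation}\label{F-1.2}
p_\ffi(A,f)=\max_\omega\{-f(\omega(A))-S_M(\omega,\ffi)\}.
\end{equation}
Here $\omega$ runs over the translation-invariant states, and
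$S_M(\omega,\ffi):=\lim_n n^{-1}S(\omega_n,\ffi_n)$ is the {\it mean relative entropy}.
In their setting $S_M(\omega,\ffi)$ equals the excess free energy
$$
F_\Phi(\omega):=-s(\omega)+\omega(A_\Phi)+P(\Phi),
$$
formed from the mean entropy, the mean energy and the pressure. Their formula thus has
the explicit form
\begin{equation}\label{F-1.3}
p_\ffi(A,f)=\max_\omega\{-f(\omega(A))-F_\Phi(\omega)\}.
\end{equation}
They also outlined an extension to $\bZ^\nu$ at high temperature. We ask how far the
assumptions of finite range and of high temperature can be relaxed.

If $\ffi_n$ is replaced by $\ffi_n^G$, neither assumption is needed, as De Roeck, Maes,
Neto\v cn\'y and Rey-Bellet showed \cite{DMNR}. For $\ffi_n$ itself one relies on the
{\it weak Gibbs property} $e^{-o(n)}\ffi_n^G\le\ffi_n\le e^{o(n)}\ffi_n^G$, see
\cite{JPT}. By an argument of Araki and Ion \cite{AI}, it follows from bounds on the
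dynamics at complex times. On the chain such bounds are known at all temperatures for
finite range \cite{Ar0} and for superexponential decay \cite{PP}. Very recently Scandi
and Alhambra \cite{SA} obtained them for exponentially decaying finite-body
interactions, and showed that they can fail for decay like $e^{-r^\alpha}$, $\alpha<1$.

The true borderline lies strictly beyond exponential decay. Call
$w:[0,\infty)\to[0,\infty)$ a {\it weight} if $w(0)=0$, $w$ is nondecreasing and
$w(r)/r$ is nonincreasing. Set $t_0:=16$ and $t_{k+1}:=2^{t_k}$. We prove that
\eqref{F-1.3} holds for all finite-body interactions with
$\sum_{X\ni0}e^{w(\diam X)}\|\Phi(X)\|<\infty$ if and only if
\begin{equation}\label{F-1.4}
\sum_{k=0}^\infty\frac{w(t_k)}{t_k}=\infty
\end{equation}
(Theorems \ref{T-3.4} and \ref{T-4.4}). In terms of the iterated logarithm $\log^*$,
weights of order $r/\log^*r$ satisfy \eqref{F-1.4}, while those of order
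$r/(\log^*r)^2$ do not. We also obtain \eqref{F-1.3} for many-body interactions which
decay exponentially in $\diam X$ and superexponentially in $|X|$. Exponential decay in
$|X|$ is not enough (Proposition \ref{P-4.7}).

On $\bZ^2$, Pettinari \cite{Pe} and Wesle \cite{We} have recently found
nearest-neighbor counterexamples to the weak Gibbs property. Wesle also disproved the
identity $S_M=F_\Phi$. These results do not decide whether $p_\ffi(A,f)$ and $S_M$
always exist and satisfy \eqref{F-1.2}. A related problem is the large deviation
principle for $s_n(A)$. It has been established at high temperature and on the chain
\cite{NR,LR,Og,OR}, and was left open there for general temperatures in higher
dimensions. We answer both questions negatively, for an interaction of finite range
with a unique KMS state, in every dimension $\nu\ge2$ (Theorem \ref{T-5.4}).

Our counterexamples owe several ideas to earlier work. Like \cite{Pe,We}, they use
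Bouch's observation \cite{Bo} that a multiscale tree can be grown in very many orders.
Estimating a return amplitude in a strong one-site field, and controlling
$\log D(\ffi_n)$ by a conservation law, is the strategy of \cite{We}. What we add in
dimension two is a mechanism which permits the effect at a sparse sequence of scales
and excludes it at intermediate ones. It combines local rules that force a scale, in
the spirit of \cite{Ro}, with waves modeled on the echo algorithms of distributed
computing \cite{Ch}.

Section 2 collects the known facts that we use. Section 3 contains the extension of
the variational formula, and Section 4 shows that its decay conditions are needed.
Higher dimensions are treated in Section 5, and Section 6 records what remains open.

\section{Preliminaries}

Let $\cA=\bigotimes_{\bZ^\nu}M_d(\bC)$, with local algebras $\cA_\Lambda$ and
translation-invariant state space $\cS_\gamma(\cA)$. The restriction of a state
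$\omega$ to $\cA_\Lambda$ is written $\omega_\Lambda$, and a subscript $n$ refers to
$\Lambda=[1,n]^\nu$. In dimension $\nu$ all averages and densities are normalized by
$n^\nu$. We put
$$
Z_\ffi(n,A,f):=\Tr\exp\bigl(\log D(\ffi_n)-n^\nu f(s_n(A))\bigr).
$$

Unless stated otherwise, interactions are translation-invariant and satisfy
$\sum_{X\ni0}e^{\lambda|X|}\|\Phi(X)\|<\infty$ for some $\lambda>0$, so that they
generate a dynamics $\alpha$. We write $H_\Lambda:=\sum_{X\subset\Lambda}\Phi(X)$,
$Z_\Lambda:=\Tr e^{-H_\Lambda}$ and $D(\ffi_\Lambda^G):=e^{-H_\Lambda}/Z_\Lambda$.
The surface energy $W_\Lambda$ is the sum of the $\Phi(X)$ with $X$ meeting both
$\Lambda$ and its complement. Further, $A_\Phi:=\sum_{X\ni0}\Phi(X)/|X|$ and
$P(\Phi):=\lim n^{-\nu}\log Z_n$.

The inverse temperature is absorbed into $\Phi$, and a {\it Gibbs state} means a
translation-invariant KMS state. If the KMS state is unique, it is a Gibbs state and
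is the limit of $\ffi_V^G$ as $V\uparrow\bZ^\nu$ \cite[\S6.2]{BR}. For $\nu=1$
uniqueness holds when $\sum_{X\ni0}\diam X\,\|\Phi(X)\|<\infty$ \cite{Ar1}. Every Gibbs
state satisfies
\begin{equation}\label{F-2.1}
\log D(\ffi_\Lambda)\ge\log D(\ffi_\Lambda^G)-2\|W_\Lambda\|,
\end{equation}
see \cite[Lemma 2.3]{HP} and \cite[\S2.2]{JPT}.

We recall the perturbation theory of KMS states from \cite[\S5.4.1]{BR} and \cite{DJP}.
Let $\ffi$ be a KMS state, and let $\cA$ act in its GNS representation, with cyclic
vector $\Omega$ and modular conjugation $\cJ$. Define $\cL$ by
$e^{it\cL}B\Omega=\alpha_t(B)\Omega$. For $W=W^*\in\cA$ the vector
$\Omega^W:=e^{-(\cL+W)/2}\Omega$ satisfies
$$
\cJ\Omega^W=\Omega^W,\qquad e^{-\|W\|}\le\|\Omega^W\|^2\le e^{\|W\|}.
$$
After normalization it defines a KMS state $[\ffi^W]$ of the dynamics perturbed by $W$,
and $[[\ffi^W]^{-W}]=\ffi$. By the Gibbs condition \cite[Proposition 6.2.17]{BR}, the
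restriction of $[\ffi^{-W_\Lambda}]$ to $\cA_\Lambda$ is $\ffi_\Lambda^G$. The next
lemma is the argument of \cite{AI}.

\begin{lemma}\label{L-2.1}
Let $\ffi$ be a KMS state of a dynamics $\alpha$. If $W=W^*$ is entire for $\alpha$ and
$\|\alpha_z(W)\|\le b$ for $|z|\le1/2$, then $[\ffi^W]\le e^{2b}\ffi$.
\end{lemma}

\begin{proof}
The Dyson series gives $\Omega^W=E\Omega$ with $E\in\cA$ and $\|E\|\le e^{b/2}$. Hence
$\Omega^W=\cJ E\cJ\Omega$, and $\cJ E\cJ$ commutes with $\cA$. Therefore
$\|B\Omega^W\|^2\le e^b\ffi(B^*B)$ for $B\in\cA$, while $\|\Omega^W\|^2\ge e^{-b}$.
\end{proof}

The finite range result will be used in the following form
\cite[Lemmas 2.3, 3.1, 3.3 and Theorem 3.4]{HMOP}.

\begin{thm}\label{T-2.2}
Let $\nu=1$, let $A=A^*$ be local and let $f:\bR\to\bR$ be continuous. Then
$E_{A,f}(\omega):=\lim_n\omega(f(s_n(A)))$ exists for all $\omega\in\cS_\gamma(\cA)$.
If $\ffi$ is the Gibbs state of a finite range interaction $\Phi$, then $p_\ffi(A,f)$
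exists and
$$
p_\ffi(A,f)=\sup_{\omega\in\cS_\gamma(\cA)}\{-E_{A,f}(\omega)-F_\Phi(\omega)\}
=\max_{\omega\in\cS_\gamma(\cA)}\{-f(\omega(A))-F_\Phi(\omega)\}.
$$
\end{thm}

Two elementary facts will be needed. First, suppose that a matrix $D>0$ satisfies
$D\ge c\,|\psi\>\<\psi|$ for a unit vector $\psi$ and some $c>0$. Then
$\<\psi,D^{-1}\psi\>\le1/c$, so Jensen's inequality gives, for $B=B^*$,
\begin{equation}\label{F-2.2}
\<\psi,(\log D)\psi\>\ge\log c,\qquad
\log\Tr e^{\log D-B}\ge\log c-\<\psi,B\psi\>.
\end{equation}
Second, for a vertex $v$ of a finite rooted forest, let $k_v$ be the number of its
children and $N_v$ the number of its descendants, $v$ included. An ordering of the
vertices is {\it increasing} if parents precede their children. By the hook length
formula \cite[\S5.1.4]{Kn}, a forest with $N$ vertices has
\begin{equation}\label{F-2.3}
N!\Big/\prod_vN_v
\end{equation}
increasing orderings.

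\section{Perturbation of Gibbs states of infinite range}

In this section $\nu=1$, and $\Phi$ satisfies one of the following conditions.
\begin{itemize}
\item[(F)] $\Phi$ is of finite body, that is, $\Phi(X)=0$ for large $|X|$, and
$\sum_{X\ni0}e^{w(\diam X)}\|\Phi(X)\|<\infty$ for a weight $w$ satisfying
\eqref{F-1.4}.
\item[(E)] There is an $\eps>0$ such that
$\sum_{X\ni0}e^{\eps\diam X+\lambda|X|}\|\Phi(X)\|<\infty$ for every $\lambda>0$. In
this case we put $w(r):=\eps r$.
\end{itemize}
Neither condition restricts the temperature. Note that every weight is subadditive. Set
$$
a_k:=\frac1{k!}\Bigl(1+\sum_{X\ni0}|X|^ke^{w(\diam X)}\|\Phi(X)\|\Bigr),\qquad k\ge0.
$$
Since $|X|^k/k!\le\lambda^{-k}e^{\lambda|X|}$ for every $\lambda>0$, we have
$a_k^{1/k}\to0$. So we can fix a constant $C_0$ and a nondecreasing function $g\ge0$
with $g(k)\to\infty$ such that
\begin{equation}\label{F-3.1}
a_ke^{kg(k)}\le C_0\qquad(k\ge0).
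\end{equation}
In case (F) we may and do take $g(k)=\frac12\log(k+1)$.

A {\it placement} of a rooted tree is a family of nonempty finite sets $X_v\subset\bZ$,
indexed by the vertices, with two properties. The set of each child meets the set of
its parent. Moreover, one can choose pairwise distinct points $y_v\in X_v$ for the
vertices $v$ that are not leaves. The key estimate says that a large tree cannot be
placed on the line at a bounded cost per vertex.

\begin{lemma}\label{L-3.1}
For every $K>0$ there is an $n_0$ such that every placement of a rooted tree with
$n\ge n_0$ vertices satisfies
$$
\sum_v\bigl\{\log N_v+k_vg(k_v)+w(\diam X_v)\bigr\}\ge Kn.
$$
\end{lemma}

\begin{proof}
Assume that $n\ge2$ and that the sum is at most $Kn$. We show that $n$ is bounded in
terms of $K$, $g$ and $w$. Write $r_v:=\diam X_v$ and $\theta(r):=w(r)/r$. For any set
$B$ of vertices and any integer $q\ge1$ with $g(q)>0$,
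\begin{equation}\label{F-3.2}
\sum_{v\in B}k_v\le q|B|+\frac{Kn}{g(q)}.
\end{equation}
If $B$ is the set of non-leaves, the left-hand side is $n-1\ge n/2$. Choosing $q_0\ge1$
with $g(q_0)\ge4K$, we find at least $4cn$ non-leaves, where $c:=1/(16q_0)$.

For large $\ell<n$ let $T_\ell:=\{v:N_v>\ell\}$. This is a subtree containing the root,
and $|T_\ell|\le Kn/\log\ell$. We call the components of its complement the
{\it $\ell$-branches}. Each has at most $\ell$ vertices and begins at a child of a
vertex of $T_\ell$. By \eqref{F-3.2} their number is at most $\eta(\ell)n$, where
$$
\eta(\ell):=\frac{Kq}{\log\ell}+\frac K{g(q)},\qquad q:=\lceil\sqrt{\log\ell}\,\rceil.
$$
We have $\eta(\ell)\to0$, and $\eta(\ell)=O(1/\log\log\ell)$ in case (F).

Suppose that $\ell<\ell'<n$ and $R$ satisfy
\begin{equation}\label{F-3.3}
\log\ell\ge K/c,\qquad w(R)\ge K\ell/c,\qquad(2R+1)\eta(\ell')\le c.
\end{equation}
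We claim that
\begin{equation}\label{F-3.4}
\sum_{v\in T_\ell\setminus T_{\ell'}}w(r_v)\ge c\,\theta(\ell')\,n.
\end{equation}
Call an $\ell$-branch wide if the sum of its $r_v$ exceeds $R$. By subadditivity the
sum of its $w(r_v)$ is then at least $K\ell/c$. So there are at most $cn/\ell$ wide
branches, containing at most $cn$ vertices in all. Also $|T_\ell|\le cn$. Hence at
least $2cn$ non-leaves lie in $\ell$-branches that are not wide. Call these vertices
good.

Let $B$ be an $\ell'$-branch. If $B\cap T_\ell$ is nonempty, it is connected, so the
union of its sets $X_v$ has diameter at most $\sum_{B\cap T_\ell}r_v$. The point $y_u$
of each good $u\in B$ is within distance $R$ of this union. If $B\cap T_\ell$ is empty,
then $B$ is a single $\ell$-branch, and these points are within distance $R$ of each
other. The points are distinct integers and $|B|\le\ell'$. In both cases, therefore,
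$B$ contains at most
$$
2R+1+\sum_{v\in B\cap T_\ell}\min\{r_v,\ell'\}
$$
good vertices. Summing over $B$ and using \eqref{F-3.3}, we get
$\sum_{T_\ell\setminus T_{\ell'}}\min\{r_v,\ell'\}\ge cn$. This implies \eqref{F-3.4},
because $w(r)\ge\theta(\ell')\min\{r,\ell'\}$ for every weight.

In case (E), choose $\ell_0<\ell_1<\cdots$, independently of the tree, so that each
consecutive pair satisfies \eqref{F-3.3} with some $R$. If $n>\ell_j$, then
\eqref{F-3.4} gives $K\ge jc\eps$. Thus $n$ is bounded.

In case (F), let $I$ be the set of sufficiently large $k$ with $\theta(t_k)\ge k^{-2}$.
By \eqref{F-1.4}, $\sum_{k\in I}\theta(t_k)=\infty$. For $k\in I$ the triple
$(\ell,R,\ell')=(t_{k-4},t_{k-3},t_k)$ satisfies \eqref{F-3.3}, since
$w(t_{k-3})\ge t_{k-3}/k^2$ and $\eta(t_k)=O(1/t_{k-2})$. A vertex lies in at most four
of the sets $T_{t_{k-4}}\setminus T_{t_k}$. Hence
$$
4K\ge c\sum_{k\in I,\ t_k<n}\theta(t_k),
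$$
and again $n$ is bounded.
\end{proof}

\begin{lemma}\label{L-3.2}
Let $\alpha$ be the dynamics of $\Phi$, or of an interaction {\rm(}not necessarily
translation-invariant{\rm)} obtained by deleting terms from $\Phi$. Every local
observable is entire for $\alpha$, and there is an $M$ depending only on $\Phi$ such
that
$$
\|\alpha_z(B)\|\le M^{|X|}\|B\|\qquad(B\in\cA_X,\ |z|\le1/2).
$$
\end{lemma}

\begin{proof}
Put $X_0:=\{0\}$. Call $(X_1,\dots,X_n)$ a chain if each $X_i$ meets
$X_0\cup\dots\cup X_{i-1}$, and set
$$
c_n:=\frac1{n!}\sum_{\text{chains}}\ \prod_{i=1}^n\|\Phi(X_i)\|.
$$
For a one-site observable $B$, the $n$th term of the commutator series of $\alpha_z(B)$
has norm at most $(2|z|)^nc_n\|B\|$. We show that $c_n^{1/n}\to0$.

Given a chain, let the parent of $i\ge1$ be the least $j$ with
$X_j\cap X_i\ne\emptyset$. This makes $\{0,\dots,n\}$ an increasingly ordered tree. If
$j$ has a child $i$, a point of $X_j\cap X_i$ lies in none of $X_0,\dots,X_{j-1}$. So
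the sets form a placement. The children of all vertices can be arranged from left to
right in $\prod_vk_v!$ ways. A chain with such an arrangement is determined by the
resulting plane tree, increasing ordering and placement. By \eqref{F-2.3},
$$
c_n\le(n+1)\sum_T\sum_{(X_v)}\ \prod_{v\ne o}\|\Phi(X_v)\|\prod_v\frac1{N_v\,k_v!}.
$$
Here $T$ runs over the at most $4^n$ plane trees with $n+1$ vertices, $o$ is the root,
and $(X_v)$ runs over the placements with $X_o=\{0\}$.

For given $K$ and large $n$, Lemma \ref{L-3.1} yields
$$
\prod_vN_v^{-1}\le e^{-Kn}\prod_ve^{k_vg(k_v)+w(\diam X_v)}.
$$
We insert this and sum over the sets, starting from the leaves and retaining only the
condition that each set contains a point of its parent's set. The choices of these
points produce a factor $|X_v|^{k_v}$ at $v$. By \eqref{F-3.1},
$$
c_n\le(n+1)e^{-Kn}\sum_T\prod_va_{k_v}e^{k_vg(k_v)}\le(n+1)4^nC_0^{n+1}e^{-Kn}.
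$$
As $K$ is arbitrary, $c_n^{1/n}\to0$.

Finally, $B\in\cA_X$ is a combination of $d^{2|X|}$ products of one-site Weyl unitaries,
with coefficients bounded by $\|B\|$. Since $\alpha_z$ is multiplicative on entire
elements, we may take $M:=d^2\sum_nc_n$.
\end{proof}

\begin{prop}\label{P-3.3}
Every KMS state $\ffi$ of $\Phi$ satisfies
$$
e^{-2b_n}\ffi_n^G\le\ffi_n\le e^{2b_n}\ffi_n^G
$$
with $b_n=o(n)$. Under {\rm(E)} the sequence $b_n$ is bounded.
\end{prop}

\begin{proof}
At most $\min\{n|X|,2\diam X\}$ translates of $X$ meet both $[1,n]$ and its complement.
By Lemma \ref{L-3.2}, for $|z|\le1/2$,
$$
\|\alpha_z(W_n)\|\le b_n:=\sum_{X\ni0}\min\{n|X|,2\diam X\}\,M^{|X|}\|\Phi(X)\|.
$$
The same estimate with a larger $M$ holds on any disk, so $W_n$ is entire. This applies
both to the dynamics of $\Phi$ and to the one with the terms of $W_n$ deleted.
Dominated convergence gives $b_n/n\to0$, and boundedness under (E) is clear.

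Now apply Lemma \ref{L-2.1} to $\ffi$ with $W=-W_n$, and to $[\ffi^{-W_n}]$ with
$W=W_n$. Restriction to $\cA_{[1,n]}$ gives the assertion by the Gibbs condition.
\end{proof}

We arrive at the extension of \cite[Theorem 3.4]{HMOP}.

\begin{thm}\label{T-3.4}
Let $\ffi$ be a Gibbs state of an interaction $\Phi$ on $\bZ$ satisfying {\rm(F)} or
{\rm(E)}. Then $S_M(\omega,\ffi)$ exists and equals $F_\Phi(\omega)$ for every
$\omega\in\cS_\gamma(\cA)$. For every local $A=A^*$ and every continuous $f:\bR\to\bR$,
the limit $p_\ffi(A,f)$ exists and
\begin{align*}
p_\ffi(A,f)&=\sup_{\omega\in\cS_\gamma(\cA)}\{-E_{A,f}(\omega)-S_M(\omega,\ffi)\}\\
&=\max_{\omega\in\cS_\gamma(\cA)}\{-f(\omega(A))-F_\Phi(\omega)\}
=\max_{x\in\bR}\{-f(x)-I_A(x)\},
\end{align*}
where $I_A(x):=\inf\{S_M(\omega,\ffi):\omega\in\cS_\gamma(\cA),\ \omega(A)=x\}$.
\end{thm}

\begin{proof}
Proposition \ref{P-3.3} and the operator monotonicity of the logarithm give
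\begin{equation}\label{F-3.5}
\|\log D(\ffi_n)+H_n+\log Z_n\|=o(n).
\end{equation}
Taking expectations in $\omega$ proves that $S_M(\omega,\ffi)=F_\Phi(\omega)$.

Let $\Phi^R$ consist of the terms of $\Phi$ of diameter at most $R$, let $\ffi^R$ be its
Gibbs state, and put $\eps_R:=\sum_{X\ni0,\,\diam X>R}\|\Phi(X)\|$. The two local
Hamiltonians differ by at most $n\eps_R$ in norm, and
$|F_\Phi-F_{\Phi^R}|\le2\eps_R$. By \eqref{F-3.5} for both interactions and the
inequality $|\log\Tr e^B-\log\Tr e^{B'}|\le\|B-B'\|$,
$$
|\log Z_\ffi(n,A,f)-\log Z_{\ffi^R}(n,A,f)|\le2n\eps_R+o(n).
$$
Apply Theorem \ref{T-2.2} to $\Phi^R$ and let $R\to\infty$. The maximum over $\omega$ is
attained because $F_\Phi$ is weakly* lower semicontinuous. The last equality follows
from the definition of $I_A$.
\end{proof}

\section{Necessity of the decay conditions}

All our examples have a common form, which we describe for any $\nu$. The one-site basis
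is indexed by a set $\Sigma$ of $d$ symbols. One symbol $\circ$ marks a {\it vacant}
site, and the other symbols mark {\it occupied} sites. Configurations
$\xi\in\Sigma^V$ are identified with basis vectors.

The one-site term $\Phi(\{x\})=U_x$ is diagonal and is given by a {\it potential}
$U:\Sigma\to[0,\infty)$ with $U(\circ)=0$. For $|X|\ge2$ the matrix $-\Phi(X)$ is
symmetric, with nonnegative entries and zero diagonal. A transition with a nonzero
entry is a {\it move}, and the entry is its {\it amplitude}. Moves never change the set
of vacant sites. We fix a constant
$$
\kappa\ge\sum_{X\ni0,\ |X|\ge2}\|\Phi(X)\|\qquad\text{and put}\qquad\rho:=\log d+2\kappa.
$$
The {\it class} of $\xi\in\Sigma^V$ consists of the configurations reachable from $\xi$
by moves with $X\subset V$. The projection onto any union of classes commutes with
$H_V$.

\begin{lemma}\label{L-4.1}
Let $S\subset V$, and let $\Pi$ project onto a union of classes in which every site of
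$S$ always has potential at least $u$. Then $\ffi_V^G(\Pi)\le e^{-(u-\rho)|S|}$.
\end{lemma}

\begin{proof}
The operator $H':=H_V-\sum_{x\in S}U_x$ commutes with $\Pi$, and
$\|H'-H_{V\setminus S}\|\le\kappa|S|$. Hence
$$
\Tr\Pi e^{-H_V}\le e^{-u|S|}\Tr e^{-H'}\le(de^{\kappa-u})^{|S|}Z_{V\setminus S}.
$$
On the other hand, $Z_V\ge e^{-\kappa|S|}Z_{V\setminus S}$ because $U(\circ)=0$.
\end{proof}

\begin{lemma}\label{L-4.2}
The entries of $e^{-\tau H_V}$, $\tau\ge0$, are nonnegative. Suppose that a move of
amplitude $J_v$ is attached to each vertex $v$ of a rooted forest. Suppose also that
the increasing orderings give distinct paths of moves from $\xi$ to $\xi'$, along which
the total potential is at most $E$. Then
$$
\<\xi',e^{-\tau H_V}\xi\>=\<\xi,e^{-\tau H_V}\xi'\>
\ge e^{-\tau E}\prod_v\frac{\tau J_v}{N_v}.
$$
The empty forest, with $\xi=\xi'$, is allowed.
\end{lemma}

\begin{proof}
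The Dyson expansion in the off-diagonal part is a sum of nonnegative terms indexed by
paths of moves. If the forest has $N$ vertices, each of the given paths contributes at
least $e^{-\tau E}(\tau^N/N!)\prod_vJ_v$. Their number is \eqref{F-2.3}.
\end{proof}

The next lemma turns a return amplitude into an operator inequality, provided that the
configuration inside $\Lambda$ can be recognized from outside.

\begin{lemma}\label{L-4.3}
Let $\Lambda\subset\Delta\subset V$, and let $\Pi\in\cA_\Delta$ be a diagonal projection
commuting with all $\Phi(X)$. Suppose that a self-adjoint $H'\in\cA_{V\setminus\Delta}$
satisfies
$$
\|H'-H_{V\setminus\Delta}\|\le\kappa|\Delta|,\qquad
\|\Pi(H_V-H_\Delta-H')\|\le\delta\le1.
$$
Let $\xi\in\Sigma^\Delta$ satisfy $\Pi\xi=\xi$, and suppose that no other member of its
class agrees with it on $\Delta\setminus\Lambda$. Then
$$
D\bigl(\ffi_V^G|_{\cA_\Lambda}\bigr)\ge
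(de^{3\kappa})^{-|\Delta|}\<\xi,e^{-H_\Delta}\xi\>\,|\xi_\Lambda\>\<\xi_\Lambda|
-2\delta e^{2\kappa|\Delta|}\1.
$$
\end{lemma}

\begin{proof}
Put $\tilde H:=H_\Delta+H'$ and $\tilde Z:=\Tr e^{-\tilde H}$. Then
$|\log(\tilde Z/Z_V)|\le2\kappa|\Delta|$, and
$$
e^{-H_V}\ge\Pi e^{-H_V}=\Pi e^{-\tilde H-\Pi(H_V-\tilde H)}.
$$
By the Dyson series and H\"older's inequality, the last operator differs from
$\Pi e^{-\tilde H}$ by at most $(e^\delta-1)\tilde Z\le2\delta\tilde Z$ in trace norm.
This bound is preserved by partial traces.

If $\Pi_\xi$ projects onto the class of $\xi$, then
$\Pi e^{-\tilde H}\ge\Pi_\xi e^{-H_\Delta}\otimes e^{-H'}$. Take the partial trace over
$V\setminus\Lambda$, keeping on $\Delta\setminus\Lambda$ only the term of the
configuration $\xi_{\Delta\setminus\Lambda}$. By the assumption on $\xi$, this term is
$$
(\tilde Z/Z_\Delta)\<\xi,e^{-H_\Delta}\xi\>\,|\xi_\Lambda\>\<\xi_\Lambda|.
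$$
It remains to divide by $Z_V$ and to use $Z_\Delta\le(de^\kappa)^{|\Delta|}$.
\end{proof}

We can now show that \eqref{F-1.4} is the exact condition.

\begin{thm}\label{T-4.4}
Let $w$ be a weight with $\sum_kw(t_k)/t_k<\infty$. There are a two-body interaction
$\Phi$ on $\bZ$ with $\sum_{X\ni0}e^{w(\diam X)}\|\Phi(X)\|<\infty$ and a unique KMS
state $\ffi$, and a one-site observable $A$, such that for $f(x)=x$
$$
\limsup_{n\to\infty}\frac1n\log Z_\ffi(n,A,f)
>\max_{\omega\in\cS_\gamma(\cA)}\{-\omega(A)-F_\Phi(\omega)\}.
$$
In particular, \eqref{F-1.3} fails and $\ffi$ is not weak Gibbs.
\end{thm}

\begin{proof}
Put $r_{2k}:=t_k$, $r_{2k+1}:=t_k^2$ and $J_k:=\exp(-2w(r_k)-r_k^{3/4})$. The $r_k$ are
powers of two with $r_{k+1}\ge r_k^2\ge16r_k$. By the assumption on $w$,
\begin{equation}\label{F-4.1}
\sum_k\frac1{r_k}\log\frac{2r_{k+1}}{J_k}<\infty.
\end{equation}

{\it The interaction.} An occupied site carries one of four labels, together with a
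register which is either $\star$ or a subset of $\{1,2\}$. Thus $d=21$. The potential
is $h\ge2$ if the register is $\star$, and $0$ otherwise. Let $x<y$ be occupied sites
with different labels and $y-x=ir_k$, where $i\in\{1,2\}$. Their registers can make the
moves
$$
(G,\star)\longleftrightarrow(G\cup\{i\},\emptyset),\qquad G\subset\{1,2\}\setminus\{i\},
$$
with amplitude $J_k$. Labels never change, and there are no other moves. The
corresponding two-site term has norm $J_k$. Since $w(2r_k)\le2w(r_k)$, the required
decay holds. Since $\sum_kr_kJ_k<\infty$, the KMS state is unique. We take
$\kappa:=4\sum_kJ_k$, which does not depend on $h$.

{\it A tree.} Fix a large $m$ and place a node of level $m$, the root, at $r_m$. The
{\it block} of a node $x$ of level $k$ is $[x,x+2r_k)$. If $k\ge1$, this node generates
the {\it row}
$$
x+r_{k-1},\ x+3r_{k-1},\ \dots,\ x+2r_k-3r_{k-1}
$$
of nodes of level $k-1$. The first node of the row is the child of $x$ of type 1. Each
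later node is the child of type 2 of the preceding one. Nodes of level $k$ are odd
multiples of $r_k$, and apart from its left endpoint a block contains only nodes of
lower level.

The number of nodes of level $k$ is $(r_m/r_k)\prod_{j=k}^{m-1}(1-r_j/r_{j+1})$, which
lies between $r_m/(2r_k)$ and $r_m/r_k$. So the number $N$ of non-root nodes satisfies
$r_m/32\le N\le2r_m$. A non-root node $v$ of level $k$ has $N_v\le2r_{k+1}$.

Give a node $x$ of level $k$ the label $(k\bmod2,\ x/r_k\bmod4)$. A child of type $i$
and level $k$ is at distance $ir_k$ from its parent, and their labels differ. We claim
that no other pairs of nodes are coupled. Let $x<y$ be nodes with different labels and
$y-x=ir_k$. If one of them had level below $k$, both would have the same level and
label. They cannot both have level above $k$, since $r_{k+1}>2r_k$. If $i=2$, both
therefore have level $k$. They are consecutive in one row, because different rows of
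level $k$ are at least $4r_k$ apart. If $i=1$, one has level $k$ and the other has a
higher level. The latter lies in no block of level $k$. This forces $y$ to be the first
node of a row of level $k$, and $x$ to be its parent. The claim follows.

{\it The estimate.} Let $\Delta:=[-r_m,5r_m)$, $\Lambda:=(r_m,3r_m)$ and
$n:=|\Lambda|=2r_m-1$. Let $\Pi$ prescribe the above labels at the nodes and vacancy
elsewhere in $\Delta$. For a subtree $S$ containing the root, define a configuration
$\xi^S$ in the range of $\Pi$ as follows. A node outside $S$ has register $\star$. The
register of a node in $S$ is the set of types of its children in $S$. By the claim, the
moves from $\xi^S$ are exactly the additions and removals of a non-root leaf.

Let $\xi$ and $\xi'$ correspond to the root alone and to the whole tree. Then $\xi$ is
the only member of its class in which the root, which lies outside $\Lambda$, has
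register $\emptyset$. Apply Lemma \ref{L-4.2} to the tree without its root, with
$\tau=1/h$ and $E=hN$. By \eqref{F-4.1},
$$
\<\xi',e^{-H_\Delta/h}\xi\>\ge(eh)^{-N}\prod_{k<m}\Bigl(\frac{J_k}{2r_{k+1}}\Bigr)^{r_m/r_k}
\ge e^{-Cn\log h}.
$$
Here $C$, like $C'$ below, is independent of $m$ and $h$. The potential of $\xi'$ is
zero. Going to $\xi'$, waiting for time $1-2/h$ and returning, we obtain
$\<\xi,e^{-H_\Delta}\xi\>\ge e^{-2Cn\log h}$.

Only terms with $k>m$ join a node to the complement of $\Delta$. So for large $m$,
Lemma \ref{L-4.3} applies with $H'=H_{V\setminus\Delta}$ and
$\delta=8r_m\sum_{k>m}J_k\le\exp(-n^{5/4})$. Let $V\uparrow\bZ$. By \eqref{F-2.1},
$D(\ffi_\Lambda)\ge e^{-O(n)}\1$ for fixed $h$. Hence for large $m$ the error term in
Lemma \ref{L-4.3} is dominated by $D(\ffi_\Lambda)$, and
$$
2D(\ffi_\Lambda)\ge e^{-C'n\log h}\,|\xi_\Lambda\>\<\xi_\Lambda|.
$$
Take $A:=-U_0$. By \eqref{F-2.2} and translation invariance,
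$$
\limsup_{n\to\infty}\frac1n\log Z_\ffi(n,A,f)\ge\frac h{64}-C'\log h.
$$
On the other hand, the vacant configuration shows that $P(\Phi)\ge0$. Therefore
$-\omega(A)-F_\Phi(\omega)\le\log d+\kappa$ for all $\omega$, and it suffices to take
$h$ large. The last assertion follows because the proof of Theorem \ref{T-3.4} derives
\eqref{F-1.3} from the weak Gibbs property.
\end{proof}

In the remaining examples the limits themselves fail to exist. Fix a symbol
$\star\in\Sigma$, and put $A:=\1-|\star\>\<\star|$ at the origin. Let $\psi_n$ be the
configuration equal to $\star$ throughout $[1,n]^\nu$, and let $\omega_\star$ be the
corresponding pure product state of $\cA$. Let $\mu_n$ be the distribution of $s_n(A)$
in a Gibbs state $\ffi$. We say that $\ffi$ {\it oscillates} with constant $a>0$ if
\begin{align}
D(\ffi_n)&\ge e^{-an^\nu}|\psi_n\>\<\psi_n|&&\text{for infinitely many $n$},\label{F-4.2}\\
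\mu_n([0,\tfrac1{20}])&\le e^{-2an^\nu}&&\text{for infinitely many $n$}.\label{F-4.3}
\end{align}

\begin{lemma}\label{L-4.5}
Suppose that $\ffi$ oscillates with constant $a$. Let $f$ be continuous and nonnegative
on $[0,1]$, with $f(0)=0$ and $f\ge2a$ on $[\frac1{20},1]$. Then none of the sequences
$$
n^{-\nu}\log Z_\ffi(n,A,f),\qquad n^{-\nu}\log\ffi\bigl(e^{-n^\nu f(s_n(A))}\bigr),
\qquad n^{-\nu}S((\omega_\star)_n,\ffi_n)
$$
converges, and $(\mu_n)$ satisfies no large deviation principle with speed $n^\nu$.
\end{lemma}

\begin{proof}
By the Golden--Thompson inequality, the first sequence is bounded above by the second.
Along \eqref{F-4.2} the first is at least $-a$, by \eqref{F-2.2}. Along \eqref{F-4.3}
the second is at most $-2a+o(1)$. So neither converges.

The third sequence is $-n^{-\nu}\<\psi_n,\log D(\ffi_n)\psi_n\>$. It is at most $a$
along \eqref{F-4.2}. By Jensen's inequality it is at least $-n^{-\nu}\log\mu_n(\{0\})$,
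hence at least $2a$ along \eqref{F-4.3}.

Finally, let $I$ be a rate function for $(\mu_n)$. The upper bound for the closed set
$\{0\}$ gives $I(0)\le a$. The lower bound for the open set $(-\infty,\frac1{20})$ gives
$I(0)\ge2a$, a contradiction.
\end{proof}

We obtain \eqref{F-4.3} from the following criterion. A {\it cluster} is a
nearest-neighbor connected component of the set of occupied sites.

\begin{lemma}\label{L-4.6}
Let $\nu\le2$, let the KMS state be unique, and let $U\ge u_0\ge\rho$ on occupied
symbols. Let $u_1\ge\rho$ and let $(m_k)$ be an increasing sequence of positive
integers. Suppose that in each configuration of each finite box, every site with symbol
$\star$ satisfies one of the following:
\begin{itemize}
\item[\rm(i)] its potential is at least $u_1$ throughout the class;
\item[\rm(ii)] its cluster is a cube of side $m_j$ for some $j$, and at most half of the
sites of this cube carry $\star$.
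\end{itemize}
If $n=10m_k\le m_{k+1}$, then
$$
\mu_n([0,\tfrac1{10}])\le2^{n^\nu}e^{-(u_1-\rho)n^\nu/10}
+(2m_{k+1})^\nu e^{-(u_0-\rho)m_{k+1}^\nu}.
$$
\end{lemma}

\begin{proof}
Suppose that at least $0.9n^\nu$ sites of $[1,n]^\nu$ carry $\star$. The clusters in
(ii) with $j\le k$ which meet $[1,n]^\nu$ are disjoint and lie in a cube of side $1.2n$.
They account for at most $0.72n^\nu$ of these sites. So either at least $n^\nu/10$ sites
of $[1,n]^\nu$ satisfy (i), or a fully occupied cube of side $m_{k+1}$ meets
$[1,n]^\nu$. There are at most $2^{n^\nu}$ choices for the set of sites and at most
$(2m_{k+1})^\nu$ for the cube. Apply Lemma \ref{L-4.1} to each choice and let
$V\uparrow\bZ^\nu$.
\end{proof}

As a first application, we show that no single value of $\lambda$ suffices in (E). In
particular, bounded surface energy does not guarantee the existence of \eqref{F-1.1}.

\begin{prop}\label{P-4.7}
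For every $\lambda>0$ there is an interaction on $\bZ$, supported on intervals, with
$\sum_{X\ni0}e^{\lambda|X|}\|\Phi(X)\|<\infty$, whose unique KMS state oscillates.
\end{prop}

\begin{proof}
Let $\Sigma:=\{\circ,\star,\mathsf u,\mathsf v\}$ and $m_k:=k!$ for $k\ge2$. For each
$m=m_k$ allow the move between words
$$
\circ\,\star^{m/2}\mathsf u^{m/2}\circ\ \longleftrightarrow\ \circ\,\mathsf v^m\circ
$$
with amplitude $e^{-2\lambda m}$. The decay condition and uniqueness are clear. Put
$U(\mathsf u)=U(\mathsf v)=u_0:=\rho+1$ and $U(\star)=u_1:=u_0+h$ with $h\ge1$.

Let $\xi$ be the left-hand word on $\Delta=[0,m+1]$, let $\Lambda=[1,m/2]$, and let
$\Pi$ prescribe the vacant and occupied sites of $\xi$. A term crossing the boundary of
$\Delta$ vanishes on the range of $\Pi$ unless it meets $\Delta$ only in a vacant
endpoint. Adding the compressions of such terms to $H_{V\setminus\Delta}$, we obtain an
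$H'$ for which Lemma \ref{L-4.3} applies with $\delta=0$. Lemma \ref{L-4.2} with
$\tau=1/(hm)$, used for the move and its reverse, gives
$$
\<\xi,e^{-H_\Delta}\xi\>\ge e^{-(u_0+4\lambda)m}(ehm)^{-2}.
$$
So \eqref{F-4.2} holds for $n=m_k/2$ and large $k$, with an $a$ independent of $h$.

A cluster which does not have one of the two displayed forms never changes. Hence
Lemma \ref{L-4.6} applies. Since $m_{k+1}/m_k\to\infty$, it gives \eqref{F-4.3} when
$h$ is large.
\end{proof}

\section{The case of higher dimension}

We now produce oscillation with an interaction of finite range, first on $\bZ^2$. A
cluster will be able to reach low potential only after five waves have crossed it. The
waves test every site of the cluster, and they can be completed only in a square whose
side is a power of a large prime $p$.

An occupied site $x$ carries a triple
$$
(c(x),b(x),\sigma(x))\in\bF_p\times\{0,1\}\times\{-5,\dots,5\},
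$$
so that $d=22p+1$. We put $\star:=(0,1,0)$ and call $|\sigma(x)|$ the {\it phase} of
$x$. The {\it predecessors} of $x$ are $x-\be_1$ and $x-\be_2$. We say that $x$
{\it points} to $x-\be_1$ if $\sigma(x)>0$, and to $x-\be_2$ if $\sigma(x)<0$.

A {\it link} is a pair $(x,y)$ of occupied sites in which $x$ is a predecessor of $y$.
It is {\it legal} in each of the following three cases:
\begin{itemize}
\item $\sigma(y)=0$ and $|\sigma(x)|\le1$;
\item $y$ points to an occupied site other than $x$;
\item $y$ points to $x$, and $(|\sigma(x)|,|\sigma(y)|)$ is one of
\begin{equation}\label{F-5.1}
(1,1),\ (1,2),\ (2,2),\ (3,2),\ (3,3),\ (3,4),\ (4,4),\ (5,4),\ (5,5).
\end{equation}
\end{itemize}
An occupied site $x$ is {\it correct} if the following conditions hold.
\begin{itemize}
\item[(a)] All links containing $x$ are legal.
\item[(b)] No $2\times2$ square containing $x$ has exactly three occupied sites.
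\item[(c)] If a predecessor of $x$ is vacant, then $c(x)=1$ and $b(x)=0$. If both are
occupied, then $c(x)=c(x-\be_1)+c(x-\be_2)$, and this value is $0$ whenever $x+\be_1$ or
$x+\be_2$ is vacant.
\item[(d)] If $b(x)=1$, then $x+\be_1-\be_2$ is vacant or has $b=1$.
\end{itemize}
These conditions depend only on the $3\times3$ square centered at $x$.

The term of $\Phi$ on that square changes $\sigma(x)$ by $\pm1$, with amplitude $1/p$,
provided that $x$ is correct both before and after the change. It changes nothing else,
and its norm is at most $2/p$. The potential of an occupied site is $u:=\log d+7$ in
phase 5, and $u+p^2$ in the other phases.

We assume $p\ge19$ and consider $\beta\Phi$ for an arbitrary $\beta\ge1$. From now on
all Hamiltonians and states refer to $\beta\Phi$. We may take $\kappa=\beta$.

\begin{lemma}\label{L-5.1}
The interaction $\beta\Phi$ has a unique KMS state.
\end{lemma}

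\begin{proof}
We use a version of disagreement percolation \cite{BM}. Projections prescribing which
sites of a finite set are occupied commute with all terms of $\Phi$. They are therefore
fixed by the dynamics. Let $\ffi$ be a KMS state, and let $\Pi$ require all sites of a
finite set $S$ to be occupied. Then $\Pi$ commutes with $\cL$ and $W_S$, and
$\cL\Pi\Omega=0$. Jensen's inequality gives
$\|\Pi\Omega^{-W_S}\|^2\ge e^{-\|W_S\|}\ffi(\Pi)$. By the Gibbs condition and
Lemma \ref{L-4.1},
\begin{equation}\label{F-5.2}
\ffi(\Pi)\le e^{2\beta|S|}\ffi_S^G(\Pi)\le e^{-3|S|}.
\end{equation}

In this proof, call two sites adjacent if their $\ell^\infty$-distance is one. Let
$\Gamma$ be finite. Let $Q$ prescribe the occupation of finitely many sites outside
$\Gamma$, including vacancy of all outside sites adjacent to $\Gamma$. The dynamics
leaves $Q\cA_\Gamma$ invariant, and acts there by the Hamiltonian of $\Gamma$ with
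vacant surroundings. If $\chi_\Gamma$ is the Gibbs state of that Hamiltonian, the KMS
condition gives
\begin{equation}\label{F-5.3}
\ffi(QB)=\ffi(Q)\chi_\Gamma(B)\qquad(B\in\cA_\Gamma).
\end{equation}

Now sample occupation patterns independently from two KMS states $\ffi$ and $\ffi'$.
Call a site open if it is occupied in at least one of them. By \eqref{F-5.2}, a given
set $S$ is entirely open with probability at most $(2e^{-3})^{|S|}$. Since
$16e^{-3}<1$, almost surely there is no infinite path of adjacent open sites.

For a box $V$, let $C$ consist of the complement of $V$ and all open sites joined to it
by open paths in $V$. Let $\Gamma$ be the set of sites neither in $C$ nor adjacent to
$C$. The event $\Gamma=\Gamma_0$ is determined by the two patterns on
$V\setminus\Gamma_0$, and it forces the outside sites adjacent to $\Gamma_0$ to be
vacant in both. Let $B$ be local. By \eqref{F-5.3}, the expectation of
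$B\otimes\1-\1\otimes B$ in $\ffi\otimes\ffi'$ vanishes on this event whenever
$\Gamma_0$ contains the support of $B$. As $V\uparrow\bZ^2$, the probability that
$\Gamma$ contains this support tends to one. Hence $\ffi(B)=\ffi'(B)$.
\end{proof}

\begin{lemma}\label{L-5.2}
Let $V$ be finite, let $\xi\in\Sigma^V$ have the symbol $\star$ at $x$, and suppose that
$x$ has phase $5$ in some member of the class of $\xi$. Then the cluster of $x$ is a
square of side $p^k$ with $k\ge1$, and at most half of its sites carry $\star$.
\end{lemma}

\begin{proof}
Fix a path of moves from $\xi$ which brings $x$ to phase 5. If a site moves at least
once, its $3\times3$ square lies in $V$, and it satisfies the time-independent
conditions (b)--(d). Moreover, every link containing it is legal at all times. Indeed,
legality can be affected only by a move at an end of the link, and it holds before and
after each such move.

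There is a time interval during which the phase of $x$ starts at 1, ends at 5 and never
vanishes. Throughout it, $x$ points to the same site. If $x$ has an occupied
predecessor, legality shows that this site is occupied. By \eqref{F-5.1}, its phase
also starts at 1, ends at 5 and never vanishes. Repeating the argument, we reach a site
$o$ of the cluster with the same behavior and with both predecessors vacant.

Choose a subinterval during which the phase of $o$ starts at 2, ends at 4 and stays in
$\{2,3,4\}$. Call a site {\it swept} if its phase behaves in this way on that
subinterval. We claim the following.
\begin{itemize}
\item[$(*)$] If an occupied site $y$ has an occupied predecessor, and all its occupied
predecessors are swept, then $y$ is swept.
\end{itemize}
Indeed, the links from these predecessors are legal and their phases are at least 2.
So $\sigma(y)$ never vanishes on the subinterval, and $y$ points to one fixed swept
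site. Now \eqref{F-5.1} shows that $y$ is swept.

Take coordinates with $o=(0,0)$. Suppose that $(i,0)$ is swept, $(i,-1)$ is vacant and
$(i+1,0)$ is occupied. Then $(i+1,-1)$ is vacant by (b), and $(i+1,0)$ is swept by
$(*)$. So there is an $n_1\ge1$ such that $(i,0)$ is swept and $(i,-1)$ is vacant for
$0\le i<n_1$, while $(n_1,0)$ is vacant. Define $n_2$ in the same way along the other
axis. By (b), $(*)$ and induction on $i+j$, all sites $(i,j)$ of
$[0,n_1)\times[0,n_2)$ are occupied and swept. Condition (b) then propagates the vacancy
of $(n_1,0)$ along the right side of this rectangle, and that of $(0,n_2)$ along its
top. So the rectangle is the cluster of $x$, and (c) and (d) hold at all its sites.

Since $c(x)=0$, we have $n_1,n_2\ge2$. By (c), $c(i,j)=\binom{i+j}i$, which is the
coefficient of $z^i$ in $(1-z)^{-j-1}$. The condition on the top row therefore says that
$(1-z)^{n_2}\equiv1$ modulo $z^{n_1}$ over $\bF_p$. Write $n_2=p^kr$ with $p\nmid r$.
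Then $(1-z)^{n_2}=1-rz^{p^k}+\cdots$, so $n_1\le p^k\le n_2$. By symmetry $n_2\le n_1$,
and hence $n_1=n_2=p^k$.

Finally, $b=0$ on the bottom row by (c). By (d), $b(i,j)=0$ whenever $i+j<p^k$. These
sites form more than half of the square, and none of them carries $\star$.
\end{proof}

\begin{lemma}\label{L-5.3}
There is an absolute constant $C$ such that the KMS state of $\beta\Phi$ satisfies
$$
D(\ffi_n)\ge\exp(-C\beta n^2\log p)\,|\psi_n\>\<\psi_n|
$$
for all $n=(p^k-1)/2$ with $k\ge1$.
\end{lemma}

\begin{proof}
Put $m:=p^k$, $R:=[0,m)^2$ and $\Delta:=[-1,m]^2$. Let $\Delta\setminus R$ be vacant. On
$R$ put $c(i,j):=\binom{i+j}i$, and put $b(i,j):=1$ exactly when $i+j\ge m$. For
$i+j\ge m$ the identity $(1+z)^{i+j}=(1+z^m)(1+z)^{i+j-m}$ over $\bF_p$ gives
$c(i,j)=0$. So (b)--(d) hold throughout $R$.

We define a spanning tree of $R$ rooted at the origin. Let $v_2$ be the 2-adic
valuation, with $v_2(0)=\infty$. The parent of $(i,j)\ne(0,0)$ is $(i-1,j)$ if
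$v_2(j)\ge v_2(i)$, and $(i,j-1)$ otherwise. The level $\max\{v_2(i),v_2(j)\}$ does not
decrease on passing to the parent. So the descendants of a site of finite level $\ell$
avoid the grid lines of spacing $2^{\ell+1}$, and there are at most $4^{\ell+1}$ of
them. At most $2m^22^{-\ell}$ sites have level $\ell$, and at most $2m$ have infinite
level. Thus
\begin{equation}\label{F-5.4}
\sum_{v\in R}\log N_v\le2m^2\sum_{\ell\ge0}2^{-\ell}(\ell+1)\log4+4m\log m\le13m^2.
\end{equation}

For $0\le s\le5$ let $\xi^s$ be the configuration in which all sites of $R$ have phase
$s$. For $s\ge1$ each non-root site points to its parent, and the root has $\sigma>0$.
We can pass from $\xi^s$ to $\xi^{s+1}$ by moving every site once. For even $s$ any
increasing order is allowed, and for odd $s$ the reverse of any increasing order is
allowed. In both cases all links remain legal by \eqref{F-5.1}.

Apply Lemma \ref{L-4.2} with $\tau=1/(\beta p^2)$, $J_v=\beta/p$ and
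$E=\beta(u+p^2)m^2$. By \eqref{F-5.4},
$$
\<\xi^{s+1},e^{-\tau H_\Delta}\xi^s\>\ge\exp\bigl(-(\tau\beta u+14+3\log p)m^2\bigr).
$$
Going from $\xi^0$ to $\xi^5$, waiting for time $1-10\tau$ and returning, we get
$$
\<\xi^0,e^{-H_\Delta}\xi^0\>\ge\exp\bigl(-(\beta u+140+30\log p)m^2\bigr).
$$

Let $\Lambda:=[(m+1)/2,m-1]^2$. This square has side $n$, and $\xi^0$ equals $\star$ on
it. All links are legal throughout the class of $\xi^0$. So in this class a non-root
site of nonzero phase points to an occupied site of nonzero phase, and following the
pointers leads to the root. Consequently $\xi^0$ is the only member of its class in
which the root, a site outside $\Lambda$, has phase 0.

Let $\Pi$ prescribe that $R$ is occupied and $\Delta\setminus R$ is vacant. On its
range, a term crossing the boundary of $\Delta$ either vanishes or is centered outside
$\Delta$. In the second case it meets $\Delta$ only in vacant sites. Adding the
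compressions of these terms to $H_{V\setminus\Delta}$, we can apply Lemma \ref{L-4.3}
with $\delta=0$. Since $|\Delta|\le9n^2$ and $u=O(\log p)$, the assertion follows as
$V\uparrow\bZ^2$.
\end{proof}

\begin{thm}\label{T-5.4}
For every $\nu\ge2$ there are a translation-invariant interaction $\Phi$ of finite range
on $\bZ^\nu$, a one-site projection $A$ and a translation-invariant pure product state
$\omega_\star$ with the following properties. For every $\beta\ge1$ the interaction
$\beta\Phi$ has a unique KMS state $\ffi$, and:
\begin{itemize}
\item[\rm(1)] the free energy density $p_\ffi(A,f)$ does not exist for $f(x)=tx$ or for
$f(x)=tx^2$, when $t$ is large;
\item[\rm(2)] the mean relative entropy $S_M(\omega_\star,\ffi)$ does not exist;
\item[\rm(3)] the distributions of $s_n(A)$ in $\ffi$ satisfy no large deviation
principle with speed $n^\nu$, and $n^{-\nu}\log\ffi(e^{-tn^\nu s_n(A)})$ does not
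converge when $t$ is large.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{L-4.5} it suffices to prove uniqueness and oscillation. Let $\nu=2$.
Uniqueness is Lemma \ref{L-5.1}, and Lemma \ref{L-5.3} gives \eqref{F-4.2} with
$a=C\beta\log p$. By Lemma \ref{L-5.2}, we may apply Lemma \ref{L-4.6} with $m_k=p^k$,
$u_0=\beta u$ and $u_1=\beta(u+p^2)$. Here $u_0-\rho\ge5\beta$ and
$u_1-\rho\ge\beta p^2$. For $n=10p^k$ with $k$ large, we obtain
\begin{equation}\label{F-5.5}
\mu_n([0,\tfrac1{10}])\le2^{n^2}e^{-\beta p^2n^2/10}+(pn/5)^2e^{-\beta p^2n^2/20}
\le e^{-\beta p^2n^2/40}.
\end{equation}
Fix the prime $p$ so large that $p^2/100\ge2C\log p$. Then \eqref{F-4.3} holds for
every $\beta\ge1$.

For $\nu>2$, put a copy of this interaction on each layer $\bZ^2\times\{y\}$,
$y\in\bZ^{\nu-2}$. The proof of Lemma \ref{L-5.1} applies with adjacency taken within
layers. The unique KMS state is the limit of the local Gibbs states, so it is the
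product of the states of the layers. Taking tensor products gives \eqref{F-4.2} with
the same $a$. If the average of $A$ over $[1,n]^\nu$ is at most $\frac1{20}$, then its
average is at most $\frac1{10}$ in at least half of the layers. By \eqref{F-5.5}, for
$n=10p^k$ with $k$ large,
$$
\mu_n([0,\tfrac1{20}])\le2^{n^{\nu-2}}e^{-\beta p^2n^\nu/80}\le e^{-2an^\nu}.
$$
This is \eqref{F-4.3}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{T-5.4} shows that the high temperature assumption in \cite[\S5]{HMOP}
cannot be removed, whatever rate function is put into the variational formula. The
obstruction is unrelated to phase coexistence, since the KMS state is unique. Nor is it
enough that the coupling between different sites be weak in norm. At $\beta=1$ our
example has $\sum_{X\ni0,\,|X|\ge2}\|\Phi(X)\|\le18/p$, although its one-site dimension
and potential grow with $p$.

On the chain, \eqref{F-1.4} is the exact condition on finite-body decay both for the
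explicit formula \eqref{F-1.3} and for the weak Gibbs property. We have not decided
whether the limit \eqref{F-1.1} can fail to exist for a finite-body interaction on
$\bZ$. Theorem \ref{T-4.4} shows only that it cannot in general have the value
\eqref{F-1.3}, and Proposition \ref{P-4.7} uses terms with unboundedly many sites.

\begin{thebibliography}{99}

\bibitem{Ar0} H. Araki, Gibbs states of a one dimensional quantum lattice,
{\it Comm. Math. Phys.} {\bf 14} (1969), 120--157.

\bibitem{Ar1} H. Araki, On uniqueness of KMS states of one-dimensional quantum lattice
systems, {\it Comm. Math. Phys.} {\bf 44} (1975), 1--7.

\bibitem{AI} H. Araki and P. D. F. Ion, On the equivalence of KMS and Gibbs conditions
for states of quantum lattice systems, {\it Comm. Math. Phys.} {\bf 35} (1974), 1--12.

\bibitem{BM} J. van den Berg and C. Maes, Disagreement percolation in the study of
Markov fields, {\it Ann. Probab.} {\bf 22} (1994), 749--763.

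\bibitem{Bo} G. Bouch, Complex-time singularity and locality estimates for quantum
lattice systems, {\it J. Math. Phys.} {\bf 56} (2015), 123303; arXiv:1011.1875.

\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum
Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{Ch} E. J. H. Chang, Echo algorithms: depth parallel operations on general
graphs, {\it IEEE Trans. Software Eng.} {\bf 8} (1982), 391--401.

\bibitem{DJP} J. Derezi\'nski, V. Jak\v si\'c and C.-A. Pillet, Perturbation theory of
$W^*$-dynamics, Liouvilleans and KMS-states, {\it Rev. Math. Phys.} {\bf 15} (2003),
447--489.

\bibitem{DMNR} W. De Roeck, C. Maes, K. Neto\v cn\'y and L. Rey-Bellet, A note on the
non-commutative Laplace--Varadhan integral lemma, {\it Rev. Math. Phys.} {\bf 22}
(2010); arXiv:0808.0293.

\bibitem{HMOP} F. Hiai, M. Mosonyi, H. Ohno and D. Petz, Free energy density for mean
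field perturbation of states of a one-dimensional spin chain, {\it Rev. Math. Phys.}
{\bf 20} (2008); arXiv:0706.4148.

\bibitem{HP} F. Hiai and D. Petz, Entropy densities for Gibbs states of quantum spin
systems, {\it Rev. Math. Phys.} {\bf 5} (1993), 693--712.

\bibitem{JPT} V. Jak\v si\'c, C.-A. Pillet and C. Tauber, Approach to equilibrium in
translation-invariant quantum systems: some structural results, {\it Ann. Henri
Poincar\'e} {\bf 25} (2024); arXiv:2204.00440.

\bibitem{Kn} D. E. Knuth, {\it The Art of Computer Programming}, Vol.~3, 2nd ed.,
Addison-Wesley, 1998.

\bibitem{LR} M. Lenci and L. Rey-Bellet, Large deviations in quantum lattice systems:
one-phase region, {\it J. Stat. Phys.} {\bf 119} (2005), 715--746.

\bibitem{NR} K. Neto\v cn\'y and F. Redig, Large deviations for quantum spin systems,
{\it J. Stat. Phys.} {\bf 117} (2004), 521--547.

\bibitem{Og} Y. Ogata, Large deviations in quantum spin chains, {\it Comm. Math. Phys.}
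{\bf 296} (2010), 35--68.

\bibitem{OR} Y. Ogata and L. Rey-Bellet, Ruelle--Lanford functions for quantum spin
systems, arXiv:1009.4491.

\bibitem{PP} D. P\'erez-Garc\'ia and A. P\'erez-Hern\'andez, Locality estimates for
complex time evolution in 1D, {\it Comm. Math. Phys.} {\bf 399} (2023);
arXiv:2004.10516.

\bibitem{Pe} L. Pettinari, A finite-range, translation-invariant counterexample to weak
Gibbsianity, arXiv:2610.41871.

\bibitem{PRV} D. Petz, G. A. Raggio and A. Verbeure, Asymptotics of Varadhan-type and
the Gibbs variational principle, {\it Comm. Math. Phys.} {\bf 121} (1989), 271--282.

\bibitem{Ro} R. M. Robinson, Undecidability and nonperiodicity for tilings of the plane,
{\it Invent. Math.} {\bf 12} (1971), 177--209.

\bibitem{SA} M. Scandi and \'A. M. Alhambra, Statistical mechanics of one-dimensional
long range quantum systems: complex time evolution and transfer operators,
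arXiv:2612.13803.

\bibitem{We} M. Wesle, A counterexample to the weak Gibbs and regularity conjectures,
arXiv:2611.06617.

\end{thebibliography}

\end{document}
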